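\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Sudden death of Dirac bispinor spin entanglement under Lorentz boosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement between the Pauli-Dirac spins of two massive particles is known to be degraded by Lorentz boosts for particular states of sharp momenta. Here the problem is treated for arbitrary positive-energy states, pure or mixed, with any correlations between spins and momenta. For every normalizable state of finite mean energy, the spins are shown to become exactly separable at a finite rapidity in all boost directions, with at most one exception. The exceptional direction can occur, and neither hypothesis can be dropped. For pure states of sharp momenta, the spin-spin concurrence and the Meyer-Wallach global entanglement are obtained in closed form in every frame. The results are then specialized to anti-symmetric states, for which a boost can turn separable spins into almost maximally entangled ones. Finally, the states of sharp momenta whose spins are entangled for all inertial observers are classified: they are two chiral singlets, and they have this property if and only if the relative Lorentz factor of the particles does not exceed three.
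\end{abstract}

\maketitle

\section{Introduction}

The spin state of a massive particle depends on the observer. A boost rotates the spin through a momentum dependent Wigner angle \cite{wigner}, so that the spin entropy of one particle \cite{pst} and the spin entanglement of two particles \cite{ga,friis,palge} are not Lorentz invariant. For the canonical (Wigner) spin considered in those works, the effect is limited. It disappears for sharp momenta, and for the Gaussian packets of Gingrich and Adami \cite{ga} the concurrence saturates at a nonzero value unless the packets are wide.

A Dirac bispinor carries two qubits, intrinsic parity and Pauli-Dirac spin, and boosts mix them even at sharp momentum. Bittencourt, Bernardini and Blasone \cite{bbb} set up the resulting four-qubit description of a pair of particles and applied it to three anti-symmetric states. In these examples the global entanglement grows at high rapidity, the spin-spin negativity decays, and no spin-spin entanglement is created from the separable state. The same authors extended the analysis to Bell-like states and to simple momentum superpositions, and obtained the negativity in closed form for collinear kinematics \cite{bbb2}. Other works have considered the Foldy-Wouthuysen spin \cite{choi}, or have built Lorentz invariant quantities from the bispinors \cite{bbb3,johansson}. To our knowledge, it has not been determined what a boost does to the Pauli-Dirac spin entanglement of a general state.

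The question is related to entanglement sudden death, the complete loss of entanglement after a finite exposure to noise \cite{ye}. Under phase damping along fixed axes, an entangled two-qubit state escapes sudden death precisely when one of its four populations vanishes \cite{huang,li}. Tracing out the parity is a phase damping, but that criterion does not settle the relativistic problem. The damping axes depend on the momenta and move with the observer, and there are states for which one limiting population vanishes in every boost direction.

The aim of this work is to answer the question for all states. The main result is that the spins of any normalizable two-particle state of finite mean energy are exactly separable for all sufficiently fast observers, except possibly those moving close to one single direction. The mechanism is that a spread in momentum, however small, removes the protection given by a vanishing population. Examples show that the statement is optimal. For sharp momenta, we give closed formulas for all pure states and find all states, pure or mixed, which are entangled in every frame. Throughout, ``spin'' means the Pauli-Dirac spin of Refs.~\cite{bbb,bbb2}.

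The paper is organized as follows. Section~II describes the spin-parity structure of a bispinor and its transformation law. Section~III introduces general two-particle states and gives the closed formulas and an invariant bound. Section~IV proves the sudden death theorem and then treats anti-symmetric and chiral states. Conclusions are drawn in Sec.~V.

\section{Spin-parity structure of the bispinors and helicity dephasing}

In natural units, the free Dirac Hamiltonian is $H=\sigma_x^{(P)}\otimes\bm\sigma^{(S)}\cdot\bm p+m\,\sigma_z^{(P)}$, where $P$ and $S$ denote the parity and spin qubits. For $m>0$ and energy $E$, we write
\begin{equation}
\gamma=\frac Em=\cosh\eta,\qquad \lambda=\frac1\gamma,\qquad v=\sqrt{1-\lambda^2}.
\end{equation}
The normalized positive-energy bispinors are $V_p\chi$, where $\chi\in\mathbb C^2$ is the canonical spinor and $V_p$ is the isometry
\begin{equation}\label{V}
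V_p=\sqrt{\tfrac{1+\lambda}{2}}\;\ket{e}\otimes I+\sqrt{\tfrac{1-\lambda}{2}}\;\ket{o}\otimes\bm\sigma\cdot\hat{\bm p}
=\frac{\ket R\otimes B_p+\ket L\otimes B_p^{-1}}{\sqrt{2\gamma}} .
\end{equation}
Here $\ket e,\ket o$ are the even and odd parity states, $\ket{R},\ket{L}=(\ket e\pm\ket o)/\sqrt2$ are the chirality states, and
\begin{equation}
B_p=e^{\eta\,\bm\sigma\cdot\hat{\bm p}/2},\qquad B_p^{\pm2}=(E\pm\bm\sigma\cdot\bm p)/m .
\end{equation}

Let $\Pi_\pm=(I\pm\bm\sigma\cdot\hat{\bm p})/2$ be the helicity projectors, with an arbitrary axis if $\bm p=0$. For a canonical spin state $\tau$, Eq.~(\ref{V}) gives
\begin{equation}\label{D}
\Tr_P[V_p\tau V_p^\dagger]\equiv D_p(\tau)=\lambda\,\tau+(1-\lambda)\,\Delta_p(\tau),\qquad
\Delta_p(\tau)=\sum_{s=\pm}\Pi_s\tau\Pi_s .
\end{equation}
The Pauli-Dirac spin is thus the canonical spin with its helicity coherence reduced by $m/E$. In terms of operators, this contraction of the transverse spin is well known, and Czachor used it in the analysis of relativistic Bell experiments \cite{czachor}. If the spin is traced out instead, the parity qubit has the Bloch vector $(vh,0,\lambda)$, where $h=\Tr[\tau\,\bm\sigma\cdot\hat{\bm p}]$ is the mean helicity.

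Let $\mathcal S'$ be the frame moving with velocity $-\bm n\tanh\omega$ with respect to $\mathcal S$, where $\omega\ge0$ and $|\bm n|=1$.\footnote{The sign of $\bm n$ is opposite to that of Ref.~\cite{bbb}. Rotations act as local unitaries on the qubits, so pure boosts exhaust all inertial observers.} Bispinors transform with
\begin{equation}\label{S}
S=\ket R\bra R\otimes e^{\omega\bm\sigma\cdot\bm n/2}+\ket L\bra L\otimes e^{-\omega\bm\sigma\cdot\bm n/2}.
\end{equation}
The Wigner rotation $U\in SU(2)$ is defined by $e^{\pm\omega\bm\sigma\cdot\bm n/2}B_p^{\pm1}=B_{p'}^{\pm1}U$, where primes refer to $\mathcal S'$. Therefore
\begin{equation}\label{SV}
\sqrt{\gamma/\gamma'}\;S\,V_p=V_{p'}U ,
\end{equation}
and the helicity axis of $\mathcal S'$, referred back to the canonical spinors of $\mathcal S$, can be read from
\begin{equation}\label{axis}
B_p\,e^{\omega\bm\sigma\cdot\bm n}B_p=\gamma'\left(I+v'\,U^\dagger\,\bm\sigma\cdot\hat{\bm p}'\,U\right).
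\end{equation}

\section{Two-particle entanglement in an arbitrary frame}

Consider particles $A$ and $B$, with masses $m_A,m_B>0$ and momenta $\bm p,\bm q$. Once the momenta are traced out, a state enters only through its momentum distribution $\nu$ and through the density matrix $\tau(\bm p,\bm q)$ of the canonical spins at given momenta. For a wave function $\psi(\bm p,\bm q)\in\mathbb C^2\otimes\mathbb C^2$, one has $d\nu=\Vert\psi\Vert^2d^3p\,d^3q$ and $\tau=\psi\psi^\dagger/\Vert\psi\Vert^2$.

A state is called \emph{normalizable} if it is a density operator on $L^2(\mathbb R^3;\mathbb C^2)^{\otimes2}$, in which case $\nu$ has a density. This includes all anti-symmetric states of identical fermions. A state has \emph{sharp momenta} if $\nu$ is concentrated at one point. Averages over $\nu$ are denoted by $\av{\cdots}$.

By Eqs.~(\ref{D}) and (\ref{SV}), the spin-spin density matrix in $\mathcal S'$ is
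\begin{equation}\label{rho}
\rho'=\av{(D_{p'}\otimes D_{q'})(\tau')},\qquad \tau'=(U_A\otimes U_B)\,\tau\,(U_A\otimes U_B)^\dagger .
\end{equation}
Its entanglement is measured by the concurrence $\C$ \cite{wootters} or, as in Ref.~\cite{bbb}, by the negativity $\N[\rho]=\Vert\rho^\Gamma\Vert_1-1$, where $\Gamma$ is the partial transposition on $B$. A two-qubit state is separable if and only if $\rho^\Gamma\geq0$ \cite{ppt}, and $\N\le\C$ \cite{vadm}, so both measures vanish on the same states.

Expanding Eq.~(\ref{rho}) gives
\begin{equation}\label{split}
\rho'=\av{\lambda_A'\lambda_B'\,\tau'}+\av{(1-\lambda'_A)(1-\lambda'_B)\,(\Delta_{p'}\otimes\Delta_{q'})(\tau')}+\rho_{\rm sep},
\end{equation}
where $\rho_{\rm sep}$ collects the two terms that contain a single $\Delta$. Since $\Delta$ is a complete measurement of one qubit, every term but the first is separable.

Let $g=p_\mu q^\mu/(m_Am_B)$ be the relative Lorentz factor. In any frame, $g\le\cosh(\eta_A+\eta_B)\le2\gamma_A\gamma_B-1$. The convexity of $\C$ then yields
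\begin{equation}\label{bound}
\N[\rho']\le\C[\rho']\le\av{\frac{\C[\tau]}{\gamma_A'\gamma_B'}}\le\av{\frac{2\,\C[\tau]}{1+g}} .
\end{equation}
The last expression is Lorentz invariant, and so it limits what any observer can see.\footnote{The middle inequality also follows from the factorization law of Ref.~\cite{konrad}.} It is attained by a singlet of particles with opposite velocities, for which $\N=1/\gamma^2$ \cite{bbb2}.

For a pure state of sharp momenta, the entanglement can be computed exactly. Fix a frame, drop the primes, and let $(a,b,c,d)$ be the helicity amplitudes in the order $++,+-,-+,--$. Define
\begin{equation}
\C_0=2|ad-bc|,\qquad x=|ad|,\qquad y=|bc| .
\end{equation}
The canonical concurrence $\C_0$ is the same in all frames.

When extended to unnormalized matrices as a homogeneous function of degree one, $\C$ is invariant under local filters of unit determinant \cite{vdm}. Filters that are diagonal in helicity commute with the dephasing. If $abcd\ne0$, they bring the amplitudes to the form $(k,l,l,k)$, with $k^2=ad$ and $l^2=bc$. In the basis $\ket0,\ket1=(\ket+\pm\ket-)/\sqrt2$, this vector is $\alpha\ket{00}+\beta\ket{11}$, with $\alpha=k+l$ and $\beta=k-l$. Hence
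\begin{equation}
|\alpha\beta|=\C_0/2,\qquad \mathrm{Re}\,\alpha\beta^*=x-y,\qquad|\alpha|^2+|\beta|^2=2(x+y).
\end{equation}
In this basis the dephasing flips the qubits $i$ and $j$ times, with probabilities $f_{ij}=\frac14[1+(-1)^i\lambda_A][1+(-1)^j\lambda_B]$ for $i,j=0,1$. These obey $f_{00}f_{11}=f_{01}f_{10}=v_A^2v_B^2/16$. The outcome is an X-shaped matrix with
\begin{align}
|\rho_{00,11}|^2&=|f_{00}\alpha\beta^*+f_{11}\alpha^*\beta|^2=\tfrac1{16}(\lambda_A+\lambda_B)^2\C_0^2+\tfrac14v_A^2v_B^2(x-y)^2,\nonumber\\
\rho_{01,01}\rho_{10,10}&=(f_{01}|\alpha|^2+f_{10}|\beta|^2)(f_{10}|\alpha|^2+f_{01}|\beta|^2)\nonumber\\
&=\tfrac1{16}(\lambda_A-\lambda_B)^2\C_0^2+\tfrac14v_A^2v_B^2(x+y)^2 .
\end{align}
The quantities $|\rho_{01,10}|^2$ and $\rho_{00,00}\rho_{11,11}$ are given, respectively, by the same two expressions with $\lambda_B\to-\lambda_B$, so the first never exceeds the second. The concurrence of the X state \cite{yex} is then $2\max\{0,|\rho_{00,11}|-\sqrt{\rho_{01,01}\rho_{10,10}}\}$, that is,
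\begin{align}\label{conc}
\C=\max\Big\{0,\;&\sqrt{\tfrac14(\lambda_A+\lambda_B)^2\C_0^2+v_A^2v_B^2(x-y)^2}\nonumber\\
&-\sqrt{\tfrac14(\lambda_A-\lambda_B)^2\C_0^2+v_A^2v_B^2(x+y)^2}\;\Big\}.
\end{align}
By continuity, this also holds for $abcd=0$. Comparing the two radicands, one finds that the spins are entangled if and only if
\begin{equation}\label{crit}
|ad-bc|^2>\gamma_A\gamma_B\,v_A^2v_B^2\,|abcd| .
\end{equation}

For $\lambda_A=\lambda_B$, Eq.~(\ref{conc}) reduces to the formula of Fonseca-Romero \emph{et al.} for two identical phase damping channels \cite{fonseca}. For $abcd=0$ it gives $\C=\C_0/(\gamma_A\gamma_B)$, in agreement with the collinear result of Ref.~\cite{bbb2}. In the rest frame of either particle it gives $\C=\C_0/g$. A pure state of sharp momenta is therefore separable in all frames only if $\C_0=0$, and its largest concurrence over all frames lies between $\C_0/g$ and $2\C_0/(1+g)$.

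The Meyer-Wallach global entanglement $E_G$ \cite{mw} is one minus the average squared length of the four Bloch vectors. Each canonical spin has squared Bloch length $1-\C_0^2$. By Sec.~II, the Pauli-Dirac spin then has squared length $h^2+\lambda^2(1-\C_0^2-h^2)$, and the parity has squared length $v^2h^2+\lambda^2$. Consequently,
\begin{equation}\label{EG}
E_G=1-\frac14\sum_{X=A,B}\left[2v_X^2h_X^2+\frac{2-\C_0^2}{\gamma_X^2}\right].
\end{equation}
Together with Eq.~(\ref{axis}), Eqs.~(\ref{conc}) and (\ref{EG}) give both measures for any pure state of sharp momenta and any boost.

\section{Light-front description of the boosts and sudden death}

To follow a general state to high rapidities, it is convenient to use the light-front helicity basis \cite{soper,melosh}. Take $\bm n$ as the third axis, let $\ket{\pm;\bm n}$ be the eigenvectors of $\bm\sigma\cdot\bm n$, and define
\begin{equation}
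p^\pm=E\pm\bm n\cdot\bm p,\qquad w=\frac{p_1+ip_2}{p^+},\qquad r=\frac m{p^+},\qquad\eps=e^{-\omega}.
\end{equation}
The canonical spinors
\begin{equation}\label{ell}
\ell_\pm(\bm p,\bm n)=\sqrt{m/p^+}\;B_p^{\pm1}\ket{\pm;\bm n}
\end{equation}
form an orthonormal basis. With input basis $\ell_\pm$ and output basis $\ket{\pm;\bm n}$, Eqs.~(\ref{V}) and (\ref{S}) show that the isometry (\ref{SV}) is
\begin{equation}\label{W}
W_\eps=\frac1{\sqrt Q}\left[\ket R\otimes\begin{pmatrix}1&0\\ \eps w&\eps r\end{pmatrix}+\ket L\otimes\begin{pmatrix}\eps r&-\eps w^*\\0&1\end{pmatrix}\right],\qquad Q=1+\eps^2(r^2+|w|^2).
\end{equation}
Since $p^+p^-\ge m^2$ and $p^-\le2E$, one has $p^+\ge m/(2\gamma)$. Using also $r^2+|w|^2=p^-/p^+$ and $E'\ge p^+/(2\eps)$, one obtains, for every $\bm n$,
\begin{equation}\label{est}
Q-1\le4\eps^2\gamma^2,\qquad\lambda'\le\min\{1,4\eps\gamma\}.
\end{equation}

Let $P_{st}(\bm p,\bm q;\bm n)=\bra{\ell_s\otimes\ell_t}\tau\ket{\ell_s\otimes\ell_t}$ be the light-front populations, and let $\bar P_{st}(\bm n)=\av{P_{st}}$. At $\eps=0$, Eq.~(\ref{W}) gives the diagonal spin state $\rho_\infty=\mathrm{diag}(\bar P_{++},\bar P_{+-},\bar P_{-+},\bar P_{--})$.

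Since $W_0^\dagger W_\eps=Q^{-1/2}I$, the four-qubit states obtained from a pure $\tau$ at $\eps$ and at $0$ have overlap $(Q_AQ_B)^{-1/2}$. Their distance in trace norm is $2\sqrt{1-1/(Q_AQ_B)}\le2\sqrt{Q_A+Q_B-2}$. Mixing and tracing out the parities cannot increase it, so
\begin{equation}\label{limit}
\Vert\rho'-\rho_\infty\Vert_1\le4\eps\av{\gamma_A+\gamma_B}.
\end{equation}
Partial transposition preserves the Hilbert-Schmidt norm, and so the operator norm of $(\rho'-\rho_\infty)^\Gamma$ obeys the same bound. For any $\nu$, it follows that $\rho'$ is separable whenever
\begin{equation}\label{threshold}
e^{\omega}\,\min_{s,t}\bar P_{st}(\bm n)\ge4\av{\gamma_A+\gamma_B}.
\end{equation}
This is the familiar case in which a state approaches an interior point of the separable set \cite{cunha}.

For sharp momenta, the helicity populations in $\mathcal S'$ are $\Tr[\rho'\,\Pi_s\otimes\Pi_t]$, because dephasing does not change them. As $\hat{\bm p}',\hat{\bm q}'\to\bm n$, Eq.~(\ref{limit}) shows that they tend to $P_{st}$. In particular, Eq.~(\ref{EG}) tends to $1-(h_A^2+h_B^2)/2$, where $h_{A,B}$ are now the mean light-front helicities. Since $\ell_+$ runs over all spinor directions as $\bm n$ varies, the global entanglement tends to its maximum for every $\bm n$ if and only if $\C_0=1$.

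Equation~(\ref{threshold}) says nothing when a population vanishes, and Sec.~IV~B shows that this can happen for all $\bm n$ at once. To cover every case, assume now that the state is normalizable and that $\av{\gamma_A+\gamma_B}<\infty$. Call a direction $\bm n$ \emph{aligned} if
\begin{equation}
\bar P_{++}(\bm n)=\bar P_{--}(\bm n)=0\qquad\text{or}\qquad\bar P_{+-}(\bm n)=\bar P_{-+}(\bm n)=0 .
\end{equation}
The argument has three steps.

\emph{(i) There is at most one aligned direction.} Let $Z_p(\bm n)=\ell_+\ell_+^\dagger-\ell_-\ell_-^\dagger$, which is a Pauli operator along some axis. If $\bm n$ is aligned, then for $\nu$-almost all momenta the range of $\tau$ lies in an eigenspace of $Z_p(\bm n)\otimes Z_q(\bm n)$. Suppose that $\tilde{\bm n}\ne\bm n$ is also aligned. Then
\begin{equation}
Z_p(\bm n)Z_p(\tilde{\bm n})\otimes Z_q(\bm n)Z_q(\tilde{\bm n})
\end{equation}
has an eigenvalue $+1$ or $-1$. Its eigenvalues are $e^{\pm i\varphi_p\pm i\varphi_q}$, with independent signs, where $\varphi_p$ is the angle between the axes of $Z_p(\bm n)$ and $Z_p(\tilde{\bm n})$. Hence $\cos^2\varphi_p=\cos^2\varphi_q$ for $\nu$-almost all momenta. On the other hand, Eq.~(\ref{ell}) gives
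\begin{equation}
\sin^2\frac{\varphi_p}2=|\ell_+(\bm p,\bm n)^\dagger\ell_-(\bm p,\tilde{\bm n})|^2=\frac{m_A^2\,(1-\bm n\cdot\tilde{\bm n})}{2(E+\bm n\cdot\bm p)(E+\tilde{\bm n}\cdot\bm p)} .
\end{equation}
This function of $\bm p$ is real analytic and positive, and it tends to zero along generic rays. Thus $\cos^2\varphi_p$ is analytic and not constant, and its level sets have Lebesgue measure zero. By Fubini's theorem, so does the set $\cos^2\varphi_p=\cos^2\varphi_q$ in $\mathbb R^6$. This is impossible, because $\nu$ has a density.

\emph{(ii) Reduction to three positive populations.} Let $\bm n$ not be aligned, and suppose that two of the $\bar P_{st}(\bm n)$ vanish. They must then share their first or their second label. For almost all momenta, one of the marginals of $\tau$ is pure, so $\tau$ is a product state. By Eq.~(\ref{rho}), $\rho'$ is then separable in every frame. It remains to treat the case in which at least three of the $\bar P_{st}(\bm n)$ are positive.

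\emph{(iii) Three positive populations imply separability.} Consider any sequence of frames $(\omega_j,\bm n_j)$ with $\omega_j\to\infty$ and $\bm n_j\to\bm n$, with transverse axes chosen to converge. We show that $\rho'^\Gamma>0$ for large $j$. All matrices are written in the product eigenbasis of $\bm\sigma\cdot\bm n_j$, and the index $j$ is omitted.

The helicity spinors in $\mathcal S'$ are
\begin{equation}
\chi_+=\frac{(1,\zeta)}{\sqrt{1+|\zeta|^2}},\qquad\chi_-=\frac{(-\zeta^*,1)}{\sqrt{1+|\zeta|^2}},\qquad\zeta=\frac{p_1+ip_2}{|\bm p'|+p_3'} .
\end{equation}
Since $p_3'=(p^+/\eps-\eps p^-)/2$, one has $\zeta/\eps\to w$ uniformly on bounded sets of momenta. Exchanging the labels $\pm$ of one particle only replaces $\zeta$ and $w$ by $-\zeta^*$ and $-w^*$, which does not affect what follows. We may therefore assume that $\bar P_{+-}$, $\bar P_{-+}$ and $\bar P_{--}$ are positive at $\bm n$. Choose a bounded set $\Omega$ of momenta on which the integrals of all three populations are positive.

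The partial transpose of the second term of Eq.~(\ref{split}) is an average of the positive operators $(\chi_s\otimes\chi_t^*)(\chi_s\otimes\chi_t^*)^\dagger$. Their weights are the helicity populations times $(1-\lambda_A')(1-\lambda_B')$. These weights are at most one, and they tend to $P_{st}(\bm p,\bm q;\bm n)$ by Eq.~(\ref{limit}) applied at fixed momenta and by continuity in $\bm n$. Now rescale the first component with
\begin{equation}
F=\mathrm{diag}(\eps^{-1},1,1,1).
\end{equation}
Uniformly on $\Omega$, the vectors $F(\chi_s\otimes\chi_t^*)$ with $st\neq++$ converge to
\begin{equation}
\xi_{+-}=(-w_B,1,0,0),\qquad\xi_{-+}=(-w_A^*,0,1,0),\qquad\xi_{--}=(0,0,0,1).
\end{equation}
Discard $\rho_{\rm sep}^\Gamma$, the contribution $st=++$ to the second term, and the contribution to that term from outside $\Omega$. All of them are positive semidefinite. Dominated convergence then gives
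\begin{equation}\label{key}
F\rho'^\Gamma F\ge FXF+G+o(1),
\end{equation}
where
\begin{equation}
X=\av{\lambda_A'\lambda_B'\tau'}^\Gamma,\qquad G=\int_\Omega d\nu\sum_{st\neq++}P_{st}\,\xi_{st}\xi_{st}^\dagger .
\end{equation}

The matrix $G$ is positive definite. Indeed, let $z^\dagger Gz=0$. The term $--$ forces $z_4=0$. The term $+-$ forces $z_2=w_B^*z_1$ on a set of positive $\nu$-measure, and hence of positive Lebesgue measure. The level sets of $w_B$ have measure zero, so $z_1=z_2=0$. The term $-+$ then forces $z_3=0$.

It remains to control $X$, the only term that can produce entanglement. Its first diagonal entry is non-negative, because partial transposition preserves the diagonal. All of its entries are bounded in modulus by $\av{\lambda'_A\lambda'_B}$. Therefore, apart from its non-negative first diagonal entry, every entry of $FXF$ is bounded by
\begin{equation}
\eps^{-1}\av{\lambda_A'\lambda_B'}\le\av{4\gamma_A\min\{1,4\eps\gamma_B\}}\longrightarrow0 .
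\end{equation}
Here Eq.~(\ref{est}) was used, and the limit follows by dominated convergence because $\av{\gamma_A}<\infty$. Equation~(\ref{key}) becomes $F\rho'^\Gamma F\ge G+o(1)$, which is positive definite for large $j$. Hence $\rho'$ is separable for large $j$.

Finally, let $K$ be a closed set of non-aligned directions. If there were entangled frames of arbitrarily large rapidity with directions in $K$, a subsequence of these directions would converge to some $\bm n\in K$, in contradiction with (ii) and (iii). Together with (i), this proves the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Every normalizable state of two massive positive-energy Dirac particles with finite mean energy, pure or mixed, has at most one aligned direction. For each closed set $K$ of directions that does not contain it, there is a finite $\omega_K$ such that the spin-spin state is separable for all boosts with $\bm n\in K$ and $\omega\ge\omega_K$.}\medskip

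If no direction is aligned, $K$ can be the whole sphere, and all observers above a certain speed see separable spins. The theorem also applies to each pair of particles in a many-particle state of finite mean energy, since the two-particle marginals satisfy its hypotheses.

\subsection{Anti-symmetric states}

Consider first the singlet $\ket{\Psi^-}$ of the canonical spins, for equal masses and sharp momenta $\bm p=-\bm q=m\sinh\eta\,\bm e_z$. Take $\bm n=(\sin\theta,0,\cos\theta)$, which is the geometry of Ref.~\cite{bbb}.\footnote{This is the second of the two expressions given in Ref.~\cite{bbb} for the state $\psi_2$. The first expression, like the state $\psi_1$, adds bispinors of different momenta as vectors of one four-dimensional space. It differs from the second in the sign of some lower components. Here different momenta are orthogonal, and such formal sums are not considered.} In two bases whose axes make an angle $\Theta$, the singlet has
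\begin{equation}\label{singlet}
|ad-bc|=\tfrac12,\qquad|abcd|=\tfrac1{16}\sin^2\Theta .
\end{equation}
By Eq.~(\ref{axis}), the helicity axes of $A$ (upper sign) and $B$ (lower sign) lie along the vectors
\begin{equation}
\sinh\omega\sin\theta\,\bm e_x+(\sinh\omega\cosh\eta\cos\theta\pm\cosh\omega\sinh\eta)\,\bm e_z ,
\end{equation}
whose lengths are $\gamma'v'$, with $\gamma'=\cosh\omega\cosh\eta\pm\sinh\omega\sinh\eta\cos\theta$. Their cross product has modulus
\begin{equation}
\gamma'_A\gamma'_Bv'_Av'_B\sin\Theta=2\sinh\omega\cosh\omega\sinh\eta\sin\theta .
\end{equation}
With $v=\tanh\eta$, the criterion (\ref{crit}) shows that the spins are entangled if and only if
\begin{equation}
v^2\left(\sinh^2\omega\,\sin^2\theta+\tanh^2\omega\,\cos^2\theta\right)<1 .
\end{equation}
For $v>0$, the entanglement therefore ends at a finite rapidity in every direction not parallel to the momenta. For a perpendicular boost it ends exactly at $\sinh\omega=1/v$.

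The exceptional direction of Theorem 1 does occur. Fix $\bm n$ and consider the anti-symmetric wave function of two identical fermions
\begin{equation}\label{packet}
\psi(\bm p,\bm q)=\frac{f(\bm p)f(\bm q)}{\sqrt2}\left[\ell_+(\bm p,\bm n)\otimes\ell_-(\bm q,\bm n)-\ell_-(\bm p,\bm n)\otimes\ell_+(\bm q,\bm n)\right].
\end{equation}
Let $f$ be normalized, invariant under rotations about $\bm n$, and supported in the compact region $|w|\le1/4$, $1/2\le r\le2$. The direction $\bm n$ is aligned.

On averaging over the azimuth, all terms that carry the phase of $w$ drop out. Equation~(\ref{W}) then acts on each particle by exchanging the populations with probability $\delta=\av{\eps^2|w|^2/Q}$ and by multiplying the coherence by $\kappa=\av{2\eps r/Q}$. The boosted state has the X shape, with $\rho'_{++,++}=\rho'_{--,--}=\delta(1-\delta)$ and $\rho'_{+-,-+}=-\kappa^2/2$, so that
\begin{equation}
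\N[\rho']=\max\{0,\;\kappa^2-2\delta(1-\delta)\}.
\end{equation}
On the support of $f$, one has $2r/Q\ge2r/(r^2+17/16)>3/4$. Hence $\kappa\ge3\eps/4$ and $\delta\le\eps^2/16$, and
\begin{equation}
\N[\rho']\ge\tfrac7{16}\,e^{-2\omega}>0\qquad\text{for all }\omega\ge0 .
\end{equation}
This state remains entangled at all rapidities along $\bm n$, and by Theorem 1 it does so along no other direction.

The same state shows that the absence of entanglement creation, found in Ref.~\cite{bbb} for one separable anti-symmetric state, is not a general rule. As $f$ concentrates at $\bm p=0$, the negativity in $\mathcal S$ tends to one. For each such $f$, a fast enough boost in any other direction gives a normalizable anti-symmetric state with exactly separable spins. Reversing that boost, as in Ref.~\cite{ga}, creates a negativity as close to one as desired.

\subsection{Chiral singlets and entanglement in every frame}

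Sharp momenta are not covered by Theorem 1, and one may ask which states of this kind are entangled for all observers. Let $\tau$ be such a state, pure or mixed. By Eq.~(\ref{threshold}), the product of the four $P_{st}(\bm n)$ vanishes for every $\bm n$. These functions are real analytic on the sphere, so one of them vanishes identically. By Eq.~(\ref{ell}), for these labels $s,t$, every $\psi$ in the range of $\tau$ obeys
\begin{equation}
\big(\bra{s;\bm n}\otimes\bra{t;\bm n}\big)\,(B_p^{\,s}\otimes B_q^{\,t})\,\psi=0\qquad\text{for all }\bm n .
\end{equation}
The vectors $\ket{s;\bm n}\otimes\ket{t;\bm n}$ span a rotation invariant subspace. For $s\neq t$ they have both singlet and triplet components, so they span the whole space and $\psi=0$. For $s=t$ they span the triplet. It follows that $\tau$ is pure and is one of the two states
\begin{equation}\label{chiral}
\psi_R=g^{-1/2}\,(B_p^{-1}\otimes B_q^{-1})\ket{\Psi^-},\qquad\psi_L=g^{-1/2}\,(B_p\otimes B_q)\ket{\Psi^-}.
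\end{equation}

By Eq.~(\ref{V}), these are the positive-energy states whose $RR$ or $LL$ block is proportional to the singlet, and we call them \emph{chiral singlets}. They differ from the chiral projections of Ref.~\cite{bbb} in that the other three blocks are retained. The singlet is invariant under $M\otimes M$ for all $M\in SL(2,\mathbb C)$, so Eq.~(\ref{chiral}) has the same form in every frame. Both states have $\C_0=1/g$.

The matrices $B_p^{\pm1}$ are diagonal in the helicity basis and have unit determinant, so they leave $ad$ and $bc$ unchanged. The criterion (\ref{crit}) is homogeneous in the amplitudes. One may thus use Eq.~(\ref{singlet}), with $\Theta$ equal to the angle $\vartheta$ between the momenta. In any frame, a chiral singlet is entangled if and only if $\gamma_A\gamma_Bv_A^2v_B^2\sin^2\vartheta<4$. Eliminating $\vartheta$ through $g=\gamma_A\gamma_B(1-v_Av_B\cos\vartheta)$, this becomes
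\begin{equation}
2(g-3)<\frac{(\gamma_A-\gamma_B)^2+g^2-1}{\gamma_A\gamma_B}.
\end{equation}
For $g\le3$ the inequality holds in every frame. For $g>3$ it fails when $\gamma_A=\gamma_B$ is large enough. Such frames are reached by a perpendicular boost from the frame in which the velocities are opposite. This completes the classification.

\medskip\noindent\textbf{Theorem 2.} \emph{A pure or mixed state of sharp momenta has entangled spins in every inertial frame if and only if it is one of the chiral singlets (\ref{chiral}) and $g\le3$.}\medskip

For equal masses, the condition reads $(p+q)^2\le8m^2$. For $g>1$ the chiral singlets are not maximally entangled, so every maximally entangled canonical state of two particles in relative motion looks separable to some observer.

Theorem 2 shows that normalizability cannot be dropped from Theorem 1. The chiral singlets show that finite energy cannot be dropped either. Take $\tau=\psi_R\psi_R^\dagger$ at all momenta, so that $P_{++}$ vanishes identically. Choose a dense sequence of directions $\bm n_j$, and weights $t_j>0$ with $\sum_jt_j=1$ and $\sum_{i>j}t_i\le t_j^2/100$. Set $\nu=\sum_jt_j\nu_j$, where the probability measures $\nu_j$ have compactly supported densities and are defined inductively.

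Given $\nu_1,\dots,\nu_{j-1}$, choose $\omega_j\ge j$ so large that, in the frame $(\omega_j,\bm n_j)$, they contribute less than $t_j^2/100$ to $\rho'_{++,++}$ and to $|\rho'_{+-,-+}|$. This is possible by Eq.~(\ref{limit}). Then concentrate $\nu_j$ so closely around the momenta at rest in that frame that its spin state differs from the singlet by less than $t_j/100$ in each entry. In that frame the full state obeys
\begin{equation}
\rho'_{++,++}\le0.03\,t_j^2,\qquad|\rho'_{+-,-+}|\ge\tfrac12t_j-0.03\,t_j^2\ge0.47\,t_j .
\end{equation}
The principal minor $\rho'_{++,++}\rho'_{--,--}-|\rho'_{+-,-+}|^2$ of $\rho'^\Gamma$ is therefore negative. The resulting state is normalizable, and yet every open cone of directions contains arbitrarily fast observers who see entangled spins. By Theorem 1, its mean energy is infinite.

\section{Conclusions}

We have determined how Lorentz boosts affect the Pauli-Dirac spin entanglement of an arbitrary pair of massive positive-energy particles. The degradation seen in the examples of Refs.~\cite{bbb,bbb2} is an instance of a stronger and general property. For every normalizable state of finite mean energy, the entanglement vanishes exactly at a finite rapidity in all directions but at most one. An anti-symmetric packet realizes the exceptional direction, and the chiral singlets show that both hypotheses are needed.

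For pure states of sharp momenta, the concurrence and the global entanglement are given in all frames by Eqs.~(\ref{conc}) and (\ref{EG}). Among all states of sharp momenta, only the two chiral singlets with $g\le3$ are entangled for every observer.

These statements concern the spin qubits that remain after parity and momentum are traced out. The entanglement between the two particles as wholes is Lorentz invariant \cite{ga,bbb2}, and the canonical spins of a narrow packet can stay entangled at all rapidities \cite{ga}. Theorem 1 thus marks a qualitative difference between the two notions of spin.

Two questions are left open. Equation~(\ref{threshold}) bounds the rapidity of sudden death explicitly when all four light-front populations are positive, but we have given no explicit bound when one of them vanishes. For three or more particles, Theorem 1 controls only the pairwise entanglement, and the conditions for full separability of the spins remain to be found.

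\end{document}
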